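\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Om}{\Omega}
\newcommand{\HL}{\mathrm{HL}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}

\title{Free loops, and a short proof of the closed geodesic theorem for elliptic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Suppose that the mod $p$ homology of the based loop space of a simply connected closed manifold $M$ grows polynomially, and that the algebra $H^*(M;\F_p)$ needs at least two generators. Jones and McCleary proved that every Riemannian metric on $M$ then has infinitely many geometrically distinct closed geodesics. We give a proof which needs neither string topology, nor the depth theorem for loop space homology, nor the theory of elliptic Hopf algebras. Like the original, it takes as given the theorem of Gromoll and Meyer [GM69] and McCleary's theorem on based loop spaces [McC87]. Everything else is proved from textbook facts.
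\end{abstract}

\maketitle

\section{Introduction}

Fix a prime $p$. Chains, homology and cohomology are taken with coefficients in $\F_p$, and manifolds are smooth. The based and free loop spaces of $X$ are denoted by $\Om X$ and $LX$. A graded vector space $V$ has {\em polynomial growth} if there are a constant $C$ and an integer $K$ with $\sum_{i\le N}\dim V_i\le CN^K$ for all $N\ge 1$. The least such $K$ is the {\em exponent} of $V$.

We prove the following result about free loop spaces.

\begin{theorem}\label{growth}
Let $X$ be a simply connected finite complex. If $H_*(\Om X)$ has polynomial growth with exponent $K_0$, then so does $H_*(LX)$.
\end{theorem}

Its purpose is to give a simpler proof of the main theorem of Jones and McCleary [JM16, Theorem 1.2].

\begin{theorem}\label{main}
Let $M$ be a simply connected closed manifold such that $H_*(\Om M)$ has polynomial growth and the algebra $H^*(M)$ needs at least two generators. Then every Riemannian metric on $M$ has infinitely many geometrically distinct closed geodesics.
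\end{theorem}

The deduction uses two classical results, both of which are also quoted in [JM16]. The first is due to Gromoll and Meyer [GM69] and the second to McCleary [McC87].

\begin{theorem}\label{GM}
If $M$ is a simply connected closed manifold and the Betti numbers of $LM$ over some field are unbounded, then every Riemannian metric on $M$ has infinitely many geometrically distinct closed geodesics.
\end{theorem}

\begin{theorem}\label{McC}
If $X$ is a simply connected finite complex and the algebra $H^*(X)$ needs at least two generators, then the numbers $\dim H_i(\Om X)$ are unbounded.
\end{theorem}

The problem, then, is to pass from based loops to free loops. Over $\Q$, Vigu\'e-Poirrier and Sullivan [V-PS76] proved the free loop version of Theorem \ref{McC} with no growth hypothesis. The preprints [Sa11] and [N26] announce the same statement over $\F_p$, by long constructions with cochains which we do not use.

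Jones and McCleary make the passage in two stages. First they find a large central polynomial subalgebra of $H_*(\Om M)$. For this they quote three substantial theorems: the loop space homology of a finite complex has finite depth [FHLT89]; a cocommutative Hopf algebra of finite depth and polynomial growth is finitely generated and nilpotent; and it is then finite over its centre [FHT91, Theorems C and B]. Second, they carry powers of central elements over to $H_*(LM)$, using the Chas--Sullivan product [CS99] and the spectral sequence of [CJY04]. Closely related is earlier work of Shamir [Sh13], who proved that the Hochschild cohomology of the cochains on such a space is Noetherian.

We keep the two stages, and the device of taking $p$-th powers, but none of this machinery. The main simplification is that depth is not needed. Polynomial growth forces long gaps in the degrees of the primitives, and in a finitely generated cocommutative Hopf algebra the adjoint action cannot cross a long gap. This quickly makes such a Hopf algebra finite over its centre. It follows that $H_*(\Om X)$ is coherent, and then the path fibration shows that it is itself finitely generated. In the second stage we only compose loops with a common base point, so no manifold structure is involved.

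Several of the ideas have precedents. Theorem \ref{centre} and Proposition \ref{fg} are results of F\'elix, Halperin and Thomas [FHT89], [FHT91], for which we offer short proofs; counting products of primitives and exploiting the adjoint action are familiar from their work. Our proof of Proposition \ref{fg} imitates the proof that a finitely generated group with finite conjugacy classes has centre of finite index [Ne51]. Coherence is established as it is for the Steenrod algebra [A69]. Treating $LX\to X$ as a fibrewise monoid is a known approach to loop products [K06], [GS08].

The passage to free loops is in \S2 and the central elements are found in \S3. Theorems \ref{growth} and \ref{main} follow in \S4. In \S5, which is not needed for these theorems, we recover the result on string homology in [JM16, Theorem 1.1], apart from an assertion of freeness which we show to be false.

\section{The free loop space}

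In this section $X$ is a simply connected finite complex and $\Gamma=H_*(\Om X)$. The goal is the following theorem.

\begin{theorem}\label{free}
Suppose $\F_p[z_1,\dots,z_k]$ is a central polynomial subalgebra of $\Gamma$ on generators of positive even degree. Then there are an integer $e\geq 0$ and a power $q$ of $p$ such that, for all $t$,
$$
\dim H_{e+t}(LX)\ \ge\ \dim \F_p[z_1^q,\dots,z_k^q]_t .
$$
\end{theorem}

We begin by letting locally defined families of loops act on the Mayer--Vietoris spectral sequence of $LX$. Differentials $d^r$ have bidegree $(-r,r-1)$.

\begin{lemma}\label{ss}
There is a spectral sequence of algebras $A^r$, and a spectral sequence $B^r$ of modules over it converging to $H_*(LX)$, with
$$
A^2_{s,t}=H^{-s}(X)\otimes\Gamma_t,\qquad B^2_{s,t}=H_s(X)\otimes\Gamma_t .
$$
On these terms the products are given by the cup and cap products of $X$ and the product of $\Gamma$. The elements of $H_*(X)\otimes 1\subset B^2$ are infinite cycles.
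\end{lemma}

\begin{proof}
We may take $X$ to be a finite simplicial complex with ordered vertices. Use Moore loops, so that the fibres $\Om_xX$ of the fibration $LX\to X$, $\gamma\mapsto\gamma(0)$, are monoids. For a simplex $\sigma$ with open star $U_\sigma$, let $L_\sigma$ be the part of $LX$ lying over $U_\sigma$, and let $G_\sigma$ be the topological monoid of sections of $L_\sigma\to U_\sigma$. It acts on $L_\sigma$, the section $g$ sending $\gamma$ to the composite of the loops $g(\gamma(0))$ and $\gamma$. If $\sigma\subset\tau$ there is a restriction $G_\sigma\to G_\tau$ and an inclusion $L_\tau\to L_\sigma$, and these are compatible with the actions.

Since $U_\sigma$ is contractible, the fibration is fibre homotopy trivial over it. So for $x\in U_\sigma$, evaluation $G_\sigma\to\Om_xX$ and inclusion $\Om_xX\to L_\sigma$ are homotopy equivalences. As $X$ is simply connected, they identify all the $H_*(G_\sigma)$ and $H_*(L_\sigma)$ with $\Gamma$. Restrictions and inclusions then induce the identity, while products and actions induce the product of $\Gamma$.

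Write $\sigma^*$ for the simplicial cochain dual to $\sigma$, placed in degree $-\dim\sigma$, and $C_*$ for singular chains. Put
$$
\cA=\bigoplus_\sigma \sigma^*\otimes C_*(G_\sigma),\qquad
\cB=\bigoplus_\tau \tau\otimes C_*(L_\tau).
$$
Define differentials and products by the usual formulas for tensor products, with the usual signs:
\begin{align*}
d(\sigma^*\otimes g)&=\delta\sigma^*\otimes g\pm\sigma^*\otimes\partial g, &
(\sigma^*\otimes g)(\tau^*\otimes h)&=\pm(\sigma^*\cup\tau^*)\otimes gh,\\
d(\tau\otimes c)&=\partial\tau\otimes c\pm\tau\otimes\partial c, &
(\sigma^*\otimes g)(\tau\otimes c)&=\pm(\sigma^*\cap\tau)\otimes gc.
\end{align*}
Here $gh$ and $gc$ are formed with the shuffle map, and restrictions and inclusions are understood. The first line makes sense because $\delta$ and $\cup$ pass from simplices to simplices containing them. The second makes sense because $\partial\tau$ and $\sigma^*\cap\tau$ involve only faces of $\tau$, and $\sigma^*\cap\tau=0$ unless $\sigma\subset\tau$. The identity $d^2=0$, associativity and the Leibniz rule hold term by term, exactly as for a tensor product. Thus $\cA$ is a differential graded algebra and $\cB$ is a differential graded module over it.

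The complex $\cB$ is the Mayer--Vietoris complex of the cover of $LX$ by the open sets $L_v$, where $v$ runs over the vertices, so its homology is $H_*(LX)$. Filter $\cA$ and $\cB$ by the degree of the first factor. These finite filtrations respect the products. The $E^1$ terms are the simplicial cochains and chains of $X$ with coefficients in $\Gamma$, so the $E^2$ terms are as stated.

Finally, constant loops give a filtered chain map $\bigoplus_\tau\tau\otimes C_*(U_\tau)\to\cB$. The $E^2$ term of its source is $H_*(X)\otimes 1$, which lies in a single row and so consists of infinite cycles.
\end{proof}

The next lemma is the $p$-th power argument used in [JM16, Lemma 2.3].

\begin{lemma}\label{power}
In a spectral sequence of $\F_p$-algebras with $d^r=0$ for $r>n$, let $z\in E^2$ be central and of even degree. Then $z^{p^n}$ is an infinite cycle.
\end{lemma}

\begin{proof}
If $y\in E^r$ is central and of even degree, then $d^r(y^p)=py^{p-1}d^ry=0$, and the class of $y^p$ is central in $E^{r+1}$. Apply this $n$ times, starting from $z$.
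\end{proof}

\begin{proof}[Proof of Theorem \ref{free}]
Let $e$ be the largest degree with $H_e(X)\ne0$, choose $\mu\ne 0$ in $H_e(X)$, and put $q=p^e$. By Lemma \ref{power}, $1\otimes f\in A^2$ is an infinite cycle for every $f\in\F_p[z_1^q,\dots,z_k^q]$. Hence so is
$$
\mu\otimes f=(1\otimes f)(\mu\otimes 1)\in B^2_{e,*}.
$$
No non-zero differential arrives in this column, because $B^2_{s,*}=0$ for $s>e$. Therefore $f\mapsto\mu\otimes f$ embeds $\F_p[z_1^q,\dots,z_k^q]_t$ in $B^\infty_{e,t}$, which is a subquotient of $H_{e+t}(LX)$.
\end{proof}

\section{Hopf algebras of polynomial growth}

The central elements required by Theorem \ref{free} are supplied by the following theorem.

\begin{theorem}\label{centre}
Let $X$ be a simply connected finite complex such that $H_*(\Om X)$ has polynomial growth. Then $H_*(\Om X)$ is a finitely generated module over a central polynomial subalgebra on finitely many generators of positive even degree.
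\end{theorem}

Hopf algebras will be graded, connected and of finite type over $\F_p$. Elements are homogeneous, and ideals, modules and duals are graded. We write $\Gamma^+$ for the augmentation ideal of a Hopf algebra $\Gamma$, and $\Delta a=\sum a'\otimes a''$ for the coproduct. We use two basic facts from [MM65, Theorems 4.4 and 4.7].
\begin{enumerate}
\item $\Gamma$ is free as a left module over any sub Hopf algebra.
\item If $\pi\colon\Gamma\to Q$ is a surjection of Hopf algebras, and $Z$ is the subalgebra of those $a$ with $\sum\pi(a')\otimes a''=1\otimes a$, then $\Gamma\cong Q\otimes Z$ as a right $Z$-module.
\end{enumerate}

\subsection{The adjoint action}

We first locate the gaps.

\begin{lemma}\label{gap}
Let $\Gamma$ be a Hopf algebra of polynomial growth and let $m\ge1$. For infinitely many $j\geq 0$ there is no non-zero primitive with degree in the interval $(jm,\,jm+m]$.
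\end{lemma}

\begin{proof}
Otherwise there is a $J$ such that for each $j>J$ we can choose a primitive $x_j\ne0$ with degree in this interval. The products $x_{j_1}\cdots x_{j_r}$ with $j_1<\dots<j_r$ are linearly independent. Indeed, given a relation in which the longest products have length $r$, apply the iterated coproduct and project to $(\Gamma^+)^{\otimes r}$. The shorter products go to zero. A product of length $r$ goes to the signed sum of the permutations of $x_{j_1}\otimes\dots\otimes x_{j_r}$, and all the tensors which arise are linearly independent.

So $x_{J+1},\dots,x_{J+s}$ give $2^s$ independent elements of degree at most $s(J+s+1)m$. For large $s$ this contradicts polynomial growth.
\end{proof}

The adjoint action of $\Gamma$ on itself is $\Ad(a)x=\sum(-1)^{|a''||x|}a'x\,\chi(a'')$, where $\chi$ is the antipode. The defining property of $\chi$ gives $\Ad(\Gamma^+)1=0$ and
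\begin{equation}\tag{$*$}
ax=\sum(-1)^{|a''||x|}\,(\Ad(a')x)\,a''.
\end{equation}
If $\Gamma$ is cocommutative, then $\Delta$ is a map of modules from the adjoint representation to its tensor square. The same is then true of the reduced coproduct $\bar\Delta x=\Delta x-x\otimes1-1\otimes x$ on $\Gamma^+$.

\begin{lemma}\label{orbit}
Let $\Gamma$ be a finitely generated cocommutative Hopf algebra of polynomial growth. Then $\Ad(\Gamma)x$ is finite dimensional for every $x\in\Gamma$.
\end{lemma}

\begin{proof}
We use induction on $|x|$, the case $|x|=0$ being clear. Write $\bar\Delta x=\sum u_i\otimes v_i$, with $u_i$ and $v_i$ of lower degree than $x$. Then $\bar\Delta$ maps $\Ad(\Gamma)x$ into $\sum\Ad(\Gamma)u_i\otimes\Ad(\Gamma)v_i$, which is finite dimensional. So every element of $\Ad(\Gamma)x$ of sufficiently large degree is primitive.

Let $\Gamma$ be generated in degrees at most $m$. By Lemma \ref{gap}, $\Ad(\Gamma)x$ vanishes in some interval of degrees $(jm,\,jm+m]$ with $jm\ge|x|$. Now $\Ad(\Gamma)x$ is spanned by the elements obtained from $x$ by applying generators one at a time, and no generator raises the degree by more than $m$. Hence $\Ad(\Gamma)x$ vanishes in all degrees above $jm$.
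\end{proof}

\begin{proposition}\label{fg}
Let $\Gamma$ be a finitely generated cocommutative Hopf algebra of polynomial growth. Then $\Gamma$ is a finitely generated module over a central polynomial subalgebra on finitely many generators of positive even degree. In particular $\Gamma$ is Noetherian.
\end{proposition}

\begin{proof}
Let $\Gamma$ be generated in degrees at most $m$, and let $q>m$ be a power of $p$. The dual $\Gamma^*$ is graded commutative, so its $q$-th powers form a sub Hopf algebra $S$, which is zero in degrees $1,\dots,m$. The surjection of algebras $\Gamma\to S^*$ kills the generators of $\Gamma$, so $S=\F_p$. Thus every element of $\Gamma^*$ of positive degree is nilpotent.

By Lemma \ref{orbit} the generators of $\Gamma$ lie in a finite dimensional submodule $W$ of the adjoint representation. The matrix coefficients of $W$ span a finite dimensional subcoalgebra of $\Gamma^*$. This generates a sub Hopf algebra, which is finite dimensional by the previous paragraph. Dualising, we obtain a surjection $\pi\colon\Gamma\to Q$ onto a finite dimensional Hopf algebra such that $\Ad(\ker\pi)W=0$.

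Let $Z$ be as in (2), so that $\Gamma$ is a finitely generated $Z$-module. For $a\in Z$ and $w\in W$, formula $(*)$ reduces to $aw=(-1)^{|a||w|}wa$. Since $W$ generates $\Gamma$, the subalgebra $Z$ is central in the graded sense.

We finish with the Artin--Tate argument. Choose $b_1=1,b_2,\dots,b_s$ generating $\Gamma$ both as a $Z$-module and as an algebra, and write $b_ib_j=\sum_l b_lc_{ijl}$ with $c_{ijl}\in Z$. If $Z'$ is the subalgebra generated by the $c_{ijl}$, then $\sum_l b_lZ'$ is a subalgebra, and so equals $\Gamma$. The squares $c_{ijl}^2$ generate a central subalgebra $R$, concentrated in even degrees, over which $Z'$ and hence $\Gamma$ are finitely generated modules. Now apply graded Noether normalisation to $R$.
\end{proof}

\subsection{The path fibration}

It remains to remove the hypothesis of finite generation. This is where we use the finiteness of $X$.

\begin{proof}[Proof of Theorem \ref{centre}]
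The Hopf algebra $\Gamma=H_*(\Om X)$ is connected, cocommutative and of finite type. By Proposition \ref{fg} it is enough to show that it is finitely generated.

The elements of degree at most $m$ generate a sub Hopf algebra $\Gamma(m)$, which is Noetherian by Proposition \ref{fg}. Let $I$ be a finitely generated right ideal of $\Gamma$. Its generators lie in some $\Gamma(m)$, where they generate a finitely presented right ideal $I'$. By (1) we have $I\cong I'\otimes_{\Gamma(m)}\Gamma$, so $I$ is finitely presented. In other words $\Gamma$ is right coherent. Over such a ring, kernels and cokernels of maps between finitely presented right modules are finitely presented.

The loop space acts on the fibres of the path fibration of $X$, so the Serre spectral sequence of this fibration is a spectral sequence of right $\Gamma$-modules [BS53]. The term $E^2=H_*(X)\otimes\Gamma$ is free of finite rank, and by induction every $E^r$ is finitely presented. The path space is contractible, so for $r>\dim X$ we have $E^r=E^\infty=\Gamma/\Gamma^+$. Therefore $\Gamma^+$ is a finitely generated right ideal. By induction on degree, generators of this ideal generate $\Gamma$ as an algebra.
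\end{proof}

\section{The proofs of Theorems \ref{growth} and \ref{main}}

\subsection{The proof of Theorem \ref{growth}}
By Theorem \ref{centre}, $H_*(\Om X)$ is a finitely generated module over a central polynomial subalgebra $\F_p[z_1,\dots,z_k]$. A polynomial algebra on $k$ generators has exponent $k$, so $k=K_0$. By Lemma \ref{ss} the Betti numbers of $LX$ are bounded by those of $X\times\Om X$, so $H_*(LX)$ has polynomial growth with exponent at most $K_0$. By Theorem \ref{free} the exponent is at least $K_0$. \qed

\subsection{The proof of Theorem \ref{main}}
As above, $H_*(\Om M)$ is a finitely generated module over a polynomial algebra on $K_0$ generators. If $K_0\le1$ the numbers $\dim H_i(\Om M)$ would be bounded, contrary to Theorem \ref{McC}. So $K_0\ge2$. A graded vector space with bounded dimensions has exponent at most $1$, so by Theorem \ref{growth} the numbers $\dim H_i(LM)$ are unbounded. Now apply Theorem \ref{GM}. \qed

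\section{Application to string homology}

For a simply connected closed $n$-manifold $M$, the Chas--Sullivan product makes $\HL_*(M)=H_{*+n}(LM)$ a graded commutative algebra. By [CJY04, Theorem 1] there is a spectral sequence of algebras with $E^2_{s,t}=H^{-s}(M)\otimes H_t(\Om M)$, whose $E^\infty$ term is the graded algebra associated to a finite filtration of $\HL_*(M)$. Its edge map is a homomorphism of algebras $\HL_*(M)\to H_*(\Om M)$.

\begin{theorem}\label{string}
If $H_*(\Om M)$ has polynomial growth with exponent $K_0$, then $\HL_*(M)$ is a finitely generated module over a polynomial subalgebra on $K_0$ generators.
\end{theorem}

\begin{proof}
Take $z_1,\dots,z_{K_0}$ as in \S4 and put $q=p^n$. By Lemma \ref{power} the algebra $P=\F_p[z_1^q,\dots,z_{K_0}^q]$ consists of infinite cycles, so the differentials are $P$-linear. Since $P$ is Noetherian and $E^2$ is a finitely generated $P$-module, so is $E^\infty$. Lift the $z_i^q$ along the edge map to elements $y_i\in\HL_*(M)$. These commute because their degrees are even, and they are algebraically independent because their images are. As the filtration is finite, lifts of generators of the $P$-module $E^\infty$ generate $\HL_*(M)$ over $\F_p[y_1,\dots,y_{K_0}]$.
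\end{proof}

In [JM16, Theorem 1.1] this module is also asserted to be free. That assertion plays no part in the application to geodesics, and it fails for $M=S^2$ and $p$ odd. Here $K_0=1$. By [CJY04, Theorem 2] the integral string homology is $(E[b]\otimes\Z[a,v])/(a^2,ab,2av)$, where $E$ denotes an exterior algebra, $|a|=-2$, $|b|=-1$ and $|v|=2$. Hence
$$
\HL_*(S^2)=(E[b]\otimes\F_p[a,v])/(a^2,ab,av).
$$
The non-zero class $a$ is annihilated by the ideal $(a,b,v)$. This ideal has codimension one, so it contains a non-zero element of any polynomial subalgebra on one generator. Thus $\HL_*(S^2)$ has torsion over every such subalgebra and is free over none.

\bigskip
\centerline{\textsc{References}}

\medskip\noindent
[A69] J.F.~Adams, Lectures on generalised cohomology, Lecture Notes in Math. {\bf 99}, Springer, 1969, 1--138.

\smallskip\noindent
[BS53] R.~Bott, H.~Samelson, On the Pontryagin product in spaces of paths, Comment.~Math.~Helv. {\bf 27}(1953), 320--337.

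\smallskip\noindent
[CS99] M.~Chas, D.~Sullivan, String topology, preprint: {\tt arXiv:math/9911159}, 1999.

\smallskip\noindent
[CJY04] R.L.~Cohen, J.D.S.~Jones, J.~Yan, The loop homology algebra of spheres and projective spaces, Progr.~Math. {\bf 215}(2004), 77--92.

\smallskip\noindent
[FHLT89] Y.~F\'elix, S.~Halperin, J.-M.~Lemaire, J.-C.~Thomas, Mod $p$ loop space homology, Invent.~Math. {\bf 95}(1989), 247--262.

\smallskip\noindent
[FHT89] Y.~F\'elix, S.~Halperin, J.-C.~Thomas, Hopf algebras of polynomial growth, J.~Algebra {\bf 125}(1989), 408--417.

\smallskip\noindent
[FHT91] Y.~F\'elix, S.~Halperin, J.-C.~Thomas, Elliptic Hopf algebras, J.~London Math.~Soc. (2) {\bf 43}(1991), 545--555.

\smallskip\noindent
[GM69] D.~Gromoll, W.~Meyer, Periodic geodesics on compact Riemannian manifolds, J.~Diff.~Geom. {\bf 3}(1969), 493--510.

\smallskip\noindent
[GS08] K.~Gruher, P.~Salvatore, Generalized string topology operations, Proc.~London Math.~Soc. (3) {\bf 96}(2008), 78--106.

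\smallskip\noindent
[JM16] J.D.S.~Jones, J.~McCleary, String homology, and closed geodesics on manifolds which are elliptic spaces, Algebr.~Geom.~Topol. {\bf 16}(2016), 2677--2690. Statements are cited from the version {\tt arXiv:1409.8643}.

\smallskip\noindent
[K06] J.R.~Klein, Fiber products, Poincar\'e duality and $A_\infty$-ring spectra, Proc.~Amer.~Math.~Soc. {\bf 134}(2006), 1825--1833.

\smallskip\noindent
[McC87] J.~McCleary, On the mod $p$ Betti numbers of loop spaces, Invent.~Math. {\bf 87}(1987), 643--654.

\smallskip\noindent
[MM65] J.W.~Milnor, J.C.~Moore, On the structure of Hopf algebras, Ann.~of Math. (2) {\bf 81}(1965), 211--264.

\smallskip\noindent
[N26] B.~Ndombol, On the closed geodesics problem, preprint: {\tt arXiv:2602.18926}, 2026.

\smallskip\noindent
[Ne51] B.H.~Neumann, Groups with finite classes of conjugate elements, Proc.~London Math.~Soc. (3) {\bf 1}(1951), 178--187.

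\smallskip\noindent
[Sa11] S.~Saneblidze, On the homology theory of the closed geodesic problem, preprint: {\tt arXiv:1110.5233}, 2011.

\smallskip\noindent
[Sh13] S.~Shamir, A spectral sequence for the Hochschild cohomology of a coconnective dga, Math.~Scand. {\bf 112}(2013), 182--215; {\tt arXiv:1011.0600}.

\smallskip\noindent
[V-PS76] M.~Vigu\'e-Poirrier, D.~Sullivan, The homology theory of the closed geodesic problem, J.~Diff.~Geom. {\bf 11}(1976), 633--644.

\end{document}
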